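\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\diff}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\step}[1]{\smallskip\underline{Step #1}. }
\DeclareMathOperator{\MS}{SS}

\begin{document}

\title[Action-angle coordinates in low regularity]{Action-angle coordinates for Lipschitz and continuous
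integrable systems on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the action-angle theorem on Poisson manifolds to first integrals which are only Lipschitz, and we show
that no H\"older exponent smaller than one would do. For an arbitrary Lipschitz submersion whose components commute
almost everywhere, even Liouville's theorem fails: the compact invariant manifolds are branched coverings of tori,
and every covering with a smooth oriented branch locus occurs. Away from a set of codimension two, this is the only
obstruction to action-angle coordinates. In the last part we prove that the tori and the action coordinates survive
when neither the first integrals nor their level sets are differentiable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The action-angle theorem is usually proved by integrating the Hamiltonian vector fields of the first integrals. In
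this paper we study what becomes of it when the first integrals are only Lipschitz or continuous, so that these
vector fields are discontinuous or do not exist.

Let $(M,\Pi)$ be a smooth Poisson manifold of dimension $n$ and maximal rank $2r>0$, and put $s:=n-r$ and
$\ell:=n-2r$. The Hamiltonian vector field of a function $h$ is $\X_h:=\{\cdot\,,h\}$. Near a point where the rank
is $2r$ there are smooth \emph{Darboux coordinates} $(q,p,z)\in\R^r\times\R^r\times\R^\ell$, in which
$\Pi=\sum_i\pp{}{q_i}\we\pp{}{p_i}$. The symplectic leaves are then the level sets of $z$, with the form
$\sum_i\diff p_i\we\diff q_i$. For a map $\F=(f_1,\dots,f_s):M\to\R^s$, the \emph{invariant manifold} $\FF_m$ is the
connected component of $m$ in the fiber of $\F$ through $m$.

Suppose that the $f_i$ are smooth and in involution, that $\FF_m$ is compact, and that along $\FF_m$ the
$\diff f_i$ are independent and $\Pi$ has rank $2r$. Laurent-Gengoux, Miranda and Vanhaecke \cite[Th.~1.1]{LMV}
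proved that a neighborhood of $\FF_m$ is then diffeomorphic to the product $\T^r\times B^s$ of a torus and a ball,
with coordinates $(\theta,\sigma)$ in which $\Pi=\sum_{i=1}^r\pp{}{\theta_i}\we\pp{}{\sigma_i}$ and $\F$ depends on
$\sigma$ only. For symplectic manifolds this is the theorem of Liouville, Mineur and Arnold; see~\cite{Du}.

The work in low regularity which is closest to ours is that of Arnaud and Xue \cite{AX}, on symplectic manifolds.
They start from a foliation by Lagrangian tori, invariant under a Hamiltonian which is Tonelli or has positive
torsion. For a $C^1$ foliation they construct a symplectic homeomorphism to action-angle coordinates. For a Lipschitz
foliation by graphs in $T^*\T^r$ they conjugate the Tonelli flow on each leaf to a linear one, without information in
the transverse direction. Piecewise smooth Lagrangian fibrations were studied by Casta\~no-Bernard and
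Matessi~\cite{CM}. In the continuous case, Massart and Sorrentino \cite{MaS} showed that the torus is the only closed
surface which carries a $C^0$-integrable Tonelli Hamiltonian.

Our first result needs no auxiliary Hamiltonian and no assumption on the topology of $\FF_m$. Recall that the bracket
of two locally Lipschitz functions is defined almost everywhere.

\begin{thm}\label{thm:main}
Let $\F=(f_1,\dots,f_s)$ be locally Lipschitz, with $\{f_i,f_j\}=0$ almost everywhere. Suppose that
\begin{enumerate}
\item[(i)] near every point of $\FF_m$ there are Darboux coordinates $(q,p,z)$ for which $(q,\F)$ is a bi-Lipschitz
  chart;
\item[(ii)] the rank of $\Pi$ is $2r$ along $\FF_m$;
\item[(iii)] $\FF_m$ is compact.
\end{enumerate}
Then a neighborhood $U$ of $\FF_m$ carries Lipschitz functions $\sigma_1,\dots,\sigma_s$ and $\R/\Z$-valued Borel
functions $\theta_1,\dots,\theta_r$ with the following properties.
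\begin{enumerate}
\item The map $(\theta,\sigma):U\to\T^r\times B^s$ is a bijection, and $\theta$ maps every invariant manifold in $U$
  onto $\T^r$ by a bi-Lipschitz homeomorphism, with a uniform constant.
\item The functions $\sigma_{r+1},\dots,\sigma_s$ are smooth Casimirs, and the leafwise symplectic form is
  $\sum_{i=1}^r\diff\sigma_i\we\diff\theta_i$ in the sense of distributions (see (\ref{eq:weak})). The volume defined
  by this form and these Casimirs is mapped to Lebesgue measure.
\item On $U$, the maps $\sigma$ and $\F$ differ by a bi-Lipschitz change of variables in~$\R^s$.
\item If $H$ is of class $C^{1,1}$ and $\{H,f_j\}=0$ almost everywhere for all $j$, then the flow of $\X_H$ is linear
  in $\theta$ on every invariant manifold in $U$.
\end{enumerate}
If $\F$ is of class $C^1$, then $(\theta,\sigma)$ is a homeomorphism. If $\F$ is of class $C^k$, with
$2\le k\le\infty$, it is a Poisson diffeomorphism of class $C^{k-1}$.
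\end{thm}

For $\F$ of class $C^1$, condition (i) says that the $\diff f_i$ are independent along $\FF_m$. Indeed, in that case
$\ker\diff\F$ is Lagrangian in the leaf, and $q$ can be chosen to restrict to coordinates on it. Thus the case
$k=\infty$ is the theorem of \cite{LMV}. The regularity in theorem \ref{thm:main} is sharp in two respects. For
Lipschitz $\F$ the angles cannot in general be made continuous, and for $\F$ of any H\"older class below Lipschitz
there may be no measurable angles at all (Paragraph \ref{par:examples}).

There is a weaker way to read independence. We call $\F$ a \emph{Lipschitz submersion} (resp.\ a \emph{topological
submersion}) at a point if there are functions $x=(x_1,\dots,x_r)$ such that $(x,\F)$ is a bi-Lipschitz chart (resp.\
a topological chart) near that point. With this notion a new phenomenon appears.

\begin{thm}\label{thm:branched}
In theorem \ref{thm:main}, replace {\rm(i)} by the assumption that $\F$ is a Lipschitz submersion along $\FF_m$.
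\begin{enumerate}
\item The manifold $\FF_m$ is a finite branched covering of $\T^r$. Conversely, every connected finite covering of
  $\T^r$, branched along a smooth closed oriented submanifold of codimension two, occurs as $\FF_m$ on a smooth
  symplectic manifold.
\item If $\FF_m$ is homotopy equivalent to $\T^r$, then conclusions {\rm(1)--(4)} of theorem \ref{thm:main} hold
  around every nearby invariant manifold, except possibly over a closed null subset of $\R^s$ of topological
  dimension at most $s-2$.
\end{enumerate}
\end{thm}

For $r=2$, the compact invariant manifolds are therefore exactly the orientable surfaces of genus at least one.

For continuous $\F$ the brackets have no meaning, and we ask instead that the invariant manifolds be Lagrangian, in
the following sense. It is a semi-global version of a notion of Humili\`ere, Leclercq and Seyfaddini~\cite{HLS}.

\begin{defn}\label{def:top}
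A subset $L$ of a symplectic manifold $W$ of dimension $2r$ is a \emph{topological Lagrangian} if there are a closed
smooth $r$-manifold $N$, a neighborhood $V$ of the zero section of $T^*N$, and smooth symplectic embeddings
$\phi_k:V\to W$ which converge uniformly to a topological embedding $\phi$ with $\phi(N)=L$.
\end{defn}

Closed smooth Lagrangians are examples, as are graphs of continuous closed one-forms, and the images of both under
symplectic homeomorphisms. Such a set need not be rectifiable.

\begin{thm}\label{thm:continuous}
Let $\F$ be continuous. Suppose that $\FF_m$ is compact, that along $\FF_m$ the map $\F$ is a topological submersion
and $\Pi$ has rank $2r$, and that each invariant manifold near $\FF_m$ is a topological Lagrangian in a symplectic
leaf. Then there is a homeomorphism $(\theta,\sigma):U\to\T^r\times B^s$, defined on a neighborhood of $\FF_m$, such
that
\begin{enumerate}
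\item $\sigma$ and $\F$ differ by a homeomorphism between open subsets of $\R^s$;
\item $\sigma_{r+1},\dots,\sigma_s$ are smooth Casimirs;
\item $\sigma_1,\dots,\sigma_r$ are the actions, that is, the periods on the invariant manifolds of a smooth leafwise
  primitive of the symplectic form (defined as in lemma \ref{lem:class}).
\end{enumerate}
\end{thm}

No uniformity is required of the embeddings $\phi_k$ as the invariant manifold varies. The functions $\theta_i$ are
here only topological coordinates, and example \ref{ex:holder} shows that they cannot be made conjugate to the
actions.

The proofs use no flow of the $f_i$. They are organized as follows.

\smallskip
(a) A neighborhood of $\FF_m$ is the product of an exact symplectic manifold and a ball of Casimirs.

\smallskip
(b) In the Lipschitz case we differentiate the classical Hamilton-Jacobi generating function, which is also used in
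\cite{AX}. On almost every invariant manifold this gives a map of bounded length distortion. Reshetnyak's theorem
takes the place of the inverse function theorem, and it allows branching.

\smallskip
(c) A degree argument and a maximum principle show that condition (i) excludes branching, for the angles and for the
actions respectively.

\smallskip
(d) In the continuous case, the disjointness of two invariant manifolds forces a Novikov-type cohomology to vanish.
A Borsuk-Ulam argument shows that only a torus has that many classes for which this happens.

\smallskip
Two questions are left open. We do not know whether the exceptional set in theorem \ref{thm:branched} can be
non-empty; corollary \ref{cor:smooth} gives a case, besides (i), where it is empty. We also do not prove theorem
\ref{thm:continuous} with the Lagrangian condition replaced by $C^0$-commutation in the sense of Cardin and
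Viterbo~\cite{CV}.

Section \ref{sec:nbhd} contains (a) and the facts on length distortion which we need. Theorems \ref{thm:main} and
\ref{thm:branched} are proved in Section \ref{sec:lip}, which ends with the counterexamples. Theorem
\ref{thm:continuous} is proved in Section \ref{sec:cont}, using a characterization of tori which is established in
the appendix. Manifolds carry auxiliary Riemannian metrics.

\section{Neighborhoods of compact invariant manifolds}\label{sec:nbhd}

\subsection{A product decomposition}
Suppose that $L:=\FF_m$ is compact, that $\F(m)=0$, and that along $L$ the map $\F$ is a topological submersion and
$\Pi$ has rank $2r$. A topological submersion has a product chart around every compact subset of a fiber
\cite[\S6]{Si}, \cite[Essay II, \S1]{KiS}. Hence $L$ has a neighborhood $U$, homeomorphic to $L\times B$ for a ball
$B\subset\R^s$, on which $\F$ is the second projection. We write $L_c$ for the fiber over $c\in B$. We shrink $B$, and
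$U$ with it, whenever necessary.

\begin{prop}\label{prp:product}
Suppose that each $L_c$ lies in a symplectic leaf, and that the cohomology class of the symplectic form of this leaf
vanishes on $L_c$. Then a neighborhood of $L$ is Poisson diffeomorphic to $W\times B^\ell$, where $(W,\diff\lambda)$
is an exact symplectic manifold and $B^\ell$ has the zero Poisson structure.
\end{prop}

\begin{proof}
A leaf meets a Darboux chart in countably many plaques. Local Casimirs are therefore locally constant on the fibers,
so they are functions of $\F$. Write the Casimirs of a Darboux chart centered at $m$ as $z=\bar z\circ\F$, and use
this formula to extend $z$ to $U$. The Casimirs of two overlapping Darboux charts differ locally by a diffeomorphism.
Passing from chart to chart along $L$, we see that $z$ is a smooth submersion near $L$, whose components are Casimirs.

Trivialize this submersion near the compact set $L$, as $W_1\times B^\ell$. The Poisson structure becomes a smooth
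family of symplectic forms $\omega_z$ on $W_1$. For small $z$, the fiber of $\F$ through $(m,z)$ is homotopic in $W_1$
to $L$, so that $[\omega_z]$ vanishes on $L$. Since $L$ is a neighborhood retract, it has a compact smooth
neighborhood $W_2$ which can be deformed into $L$ within $W_1$. Thus $\omega_z=\diff\lambda_z$ on $W_2$, with
$\lambda_z$ smooth in $z$. The vector fields given by Moser's method for the path $t\mapsto\omega_{tz}$ are $O(|z|)$.
Their flows identify $\omega_z$ with $\omega_0$ on a fixed neighborhood $W$ of $L$, smoothly in $z$.
\end{proof}

Whenever the proposition applies we assume that $U\subset W\times B^\ell$. We view $\lambda$ and
$\omega:=\diff\lambda$ as forms on $U$, we write $z(c)$ for the value of $z$ on $L_c$, and we put
$$
  \diff z:=\diff z_1\we\dots\we\diff z_\ell,\qquad \Omega:=\frac1{r!}\,\omega^r\we\diff z .
$$

\subsection{Maps of bounded length distortion}\label{par:bld}
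A map between oriented Lipschitz manifolds of dimension $d$ has \emph{bounded length distortion}, or is \emph{BLD},
if it is locally Lipschitz with a uniform constant and its Jacobian is, almost everywhere, of one sign and bounded
away from zero. We use the following facts, which rest on Reshetnyak's theorem; see \cite[Th.~2.16]{MV} and
\cite[Ch.~I, II]{Ri}. They are elementary for $d=1$.
\begin{itemize}
\item A BLD map is open and has discrete fibers, i.e., it is a branched covering. It changes the length of every path
  by a bounded factor, which depends only on the above bounds.
\item Its local degrees are non-zero and of one sign. It is a local homeomorphism exactly where the local degree is
  $\pm1$.
\item The remaining points form the \emph{branch set}, which is closed, null, and of topological dimension at most
  $d-2$.
\end{itemize}
In particular, a BLD map of degree $\pm1$ between closed connected manifolds is a bi-Lipschitz homeomorphism. We also
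use the calculus of bounded forms with bounded differential \cite{Wh}: Lipschitz pull-back commutes with $\diff$, and
the theorems of Stokes and de Rham hold.

\section{Action-angle coordinates for Lipschitz integrable systems}\label{sec:lip}

In Paragraphs \ref{par:gen}--\ref{par:exist} we work under the assumptions of theorem \ref{thm:branched}. We cover $U$
by finitely many bi-Lipschitz charts $(x,c)$, with $c=\F$, whose images are products of a ball with $B$. The letter
$C$ stands for constants which do not depend on $c$. The length metric of $L_c$ is uniformly equivalent to the ambient
distance.

\subsection{The generating function}\label{par:gen}

\begin{lemma}
Proposition \ref{prp:product} applies, and the restriction of $\lambda$ to each $L_c$ is closed.
\end{lemma}

\begin{proof}
At almost every point the $\diff f_i$ span an isotropic subspace for $\Pi$, of the largest possible dimension $n-r$.
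This subspace contains $\ker\Pi$. Hence $\ker\diff\F$ is a Lagrangian subspace of the tangent space to the leaf, and it
is spanned by the $\X_{f_i}$. Local Casimirs thus satisfy $\p z/\p x=0$ almost everywhere. Being Lipschitz, they do not
depend on $x$, so each $L_c$ lies in a leaf.

For almost every $c$ the symplectic form vanishes almost everywhere on $L_c$. The integral of $\sum p_i\diff q_i$ over
the boundary of a small triangle in the variables $x$ then vanishes. This integral is continuous in $c$, so it
vanishes for all $c$. The pull-back of the symplectic form to every $L_c$ is therefore zero, which gives both claims.
\end{proof}

Let $\tilde U\simeq\tilde L\times B$ be the universal covering of $U$. Fix a lift of the section $x=0$ of a chart
around $m$. For $y\in\tilde L_c$, let $S(y)$ be the integral of $\lambda$ along a path in $\tilde L_c$ from this section
to $y$. For a deck transformation $\gamma$ we have
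\begin{equation}\label{eq:periods}
  S(\gamma y)=S(y)+\langle a(c),\gamma\rangle,\qquad a(c):=[\lambda_{|L_c}]\in H^1(L,\R).
\end{equation}
In a chart, $S$ differs by a function of $c$ from $I(x,c):=\int_{[0,x]\times\{c\}}\lambda$. We have
$\p I/\p x_i=\lambda(\p_{x_i})$, and Stokes' formula gives
\begin{equation}\label{eq:stokes}
  \pp I{c_j}=\lambda(\p_{c_j})(x,c)-\lambda(\p_{c_j})(0,c)+\int_{[0,x]\times\{c\}}\imath_{\p_{c_j}}\omega
\end{equation}
for a smooth parametrization. Mollifying the inverse of the chart, we conclude that $I$ is Lipschitz, and that $I$ is of
class $C^k$ when the chart is. Passing from chart to chart along a fiber, starting at the section, we find that $S$ is
locally Lipschitz. By (\ref{eq:periods}), $a$ is Lipschitz as well.

The form $\diff S-\lambda$ has no component along the $\diff x_i$. Hence there are locally bounded functions
$\Theta_1,\dots,\Theta_s$ on $\tilde U$ such that
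\begin{equation}\label{eq:Theta}
  \diff S-\lambda=\sum_{j=1}^s\Theta_j\,\diff c_j,\qquad\text{and so}\qquad
  \omega=-\diff\Big(\sum_{j=1}^s\Theta_j\,\diff c_j\Big).
\end{equation}
The mixed components of the second equality read
\begin{equation}\label{eq:dTheta}
  \pp{\Theta_j}{x_i}=\omega(\p_{c_j},\p_{x_i}),
\end{equation}
in the sense of distributions. The right hand side is bounded. After a change on a null set, the $\Theta_j$ are
therefore $C$-Lipschitz on $\tilde L_c$ for almost every $c$. They satisfy
$\Theta_j(\gamma y)=\Theta_j(y)+\langle\p_{c_j}a,\gamma\rangle$. Since $\omega$ has no term in
$\diff x_i\we\diff x_j$, and $z$ depends on $c$ only,
\begin{equation}\label{eq:volume}
  \Omega=\frac1{r!}\Big(\sum_{j=1}^s\diff c_j\we\diff_x\Theta_j\Big)^r\we\diff z .
\end{equation}

\begin{prop}\label{prp:bld}
For almost every $c$, the map $\Theta_c:\tilde L_c\to(\ker\diff_cz)^*\simeq\R^r$, obtained by restricting the covector
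$\sum\Theta_j\diff c_j$, is BLD. The manifold $L$ is a finite branched covering of $\T^r$.
\end{prop}

\begin{proof}
The volume form $\Omega$ and the orientation of $B$ orient the fibers. The Jacobian of a bi-Lipschitz chart has
constant sign, so in oriented charts the coefficient of $\Omega$ is at least $1/C$. Fix $c$ and rotate $\R^s$ so that
its first $r$ axes span $\ker\diff_cz$. By (\ref{eq:volume}), this coefficient is the Jacobian of $\Theta_c$,
multiplied by a bounded number which depends on $c$ only. So $\Theta_c$ is BLD.

The components of $\diff\Theta_c$ are closed one-forms on $L_c$. By adding restrictions of small smooth closed forms on
$U$, we make their periods rational and keep their exterior product bounded away from zero. An integer multiple of
the new forms integrates to a BLD map $L_c\to\T^r$.
\end{proof}

\subsection{The case of a torus}
Suppose that $L$ is homotopy equivalent to $\T^r$. We choose a basis of $\pi_1(L)\simeq\Z^r$, so that $a$ takes values
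in $\R^r$, and we define
$$
  \sigma:=(a,z):B\to\R^s .
$$
We denote its composition with $\F$ by the same letter. In view of Paragraph \ref{par:bld}, the following proposition
proves theorem \ref{thm:branched}(2).

\begin{prop}\label{prp:torus}
The map $\sigma$ is BLD. Conclusions {\rm(1)--(4)} of theorem \ref{thm:main} hold around $L_c$ for every $c$ outside its
branch set.
\end{prop}

\begin{proof}
\step1 The actions.

Integrate (\ref{eq:volume}) over $L_c$. The closed form $\diff_x\Theta_j$ has class $\p_{c_j}a$, and the cup product of
a basis of $H^1(L,\Z)$ generates $H^r(L,\Z)$. Hence
$$
  \int_{L_c}\Omega=\pm\,\diff\sigma_1\we\dots\we\diff\sigma_s
$$
for almost every $c$, with a fixed sign. The coefficient on the left is at least $1/C$, so $\sigma$ is BLD. Outside its
branch set it is locally bi-Lipschitz, which gives~(3).

\step2 The angles on almost every fiber.

Since $\diff\sigma$ has a bounded inverse, we can write $\sum_j\Theta_j\diff c_j=\sum_{i=1}^s\theta_i\diff\sigma_i$,
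with $\theta_i$ locally bounded on $\tilde U$ and $C$-Lipschitz on almost every fiber. By (\ref{eq:Theta}),
\begin{equation}\label{eq:weak}
  \Big(\omega+\diff\sum_{i=1}^r\theta_i\,\diff\sigma_i\Big)\we\diff z=0
\end{equation}
as distributions on $\tilde U$. This is the meaning of the normal form in (2).

Put $\theta:=(\theta_1,\dots,\theta_r)$. By (\ref{eq:periods}), $\theta(\gamma y)=\theta(y)+\gamma$ for
$\gamma\in\Z^r$. Thus $\theta$ induces, for almost every $c$, a map $\theta_c:L_c\to\T^r$ which is an isomorphism on
fundamental groups, and hence has degree $\pm1$. Formula (\ref{eq:volume}) becomes
$$
  \Omega=\pm\,\diff_x\theta_1\we\dots\we\diff_x\theta_r\we\diff\sigma_1\we\dots\we\diff\sigma_s .
$$
It shows that $\theta_c$ is BLD, with uniform bounds. So $\theta_c$ is a $C$-bi-Lipschitz homeomorphism. The same
formula gives the statement on volumes.

\step3 The flow on almost every fiber.

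Let $H$ be as in (4) and let $\Phi_t$ be its flow. Since the $\X_{f_j}$ span $\ker\diff\F$ almost everywhere, $H$ is a
Lipschitz function of $c$. Write $\diff H=\sum_{i=1}^s\nu_i(c)\,\diff\sigma_i$; the $\nu_i$ are locally bounded. At
almost every point $\X_H$ is tangent to the fiber, and (\ref{eq:dTheta}) gives $\diff_x\theta_i(\X_H)=\nu_i$ for
$i\le r$. The maps $\Phi_t$ are locally bi-Lipschitz. By Fubini's theorem, almost every trajectory spends almost all its
time outside any given null set. It follows first that $\F\circ\Phi_t=\F$, and then that
\begin{equation}\label{eq:linear}
  \theta_c\circ\Phi_t=\theta_c+t\,(\nu_1(c),\dots,\nu_r(c))
\end{equation}
for almost every $c$.

\step4 The remaining fibers.

Through $U\simeq L\times B$, view the $\theta_c$ as elements of $C^0(L,\T^r)$. They are equicontinuous, so they lie in a
compact subset $\mathcal K$. Let $K\subset B\times\mathcal K$ be the support of the image of Lebesgue measure under the
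measurable map $c\mapsto(c,\theta_c)$. The closed set $K$ contains $(c,\theta_c)$ for almost every $c$, so it projects
onto $B$. As its fibers are compact, it has a Borel section. We use this section to define $\theta_c$ on a null set of
values of $c$, so that $\theta$ becomes a Borel map and $(c,\theta_c)\in K$ for all $c$.

A closed condition which $(c,\theta_c)$ satisfies for almost every $c$ holds on all of $K$. Being a $C$-bi-Lipschitz
homeomorphism $L_c\to\T^r$ is such a condition. So is, for each $H$, the validity of (\ref{eq:linear}) for some frequency
vector within the local bound of Step 3. This gives (1) and (4), once we restrict to the inverse image of a small ball
under a local homeomorphism $\sigma$.
\end{proof}

\subsection{The existence of action-angle coordinates}\label{par:exist}
We can now prove theorem \ref{thm:main}.

\begin{proof}
By proposition \ref{prp:torus}, conclusions (1)--(4) follow if $L$ is a torus and $\sigma$ is injective near $0$. We
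take the charts $(q,c)$ given by (i). In such a chart $L_c$ has equations $p=\eta(q,c)$, $z=z(c)$, where
$\eta(\cdot,c)$ is a closed Lipschitz one-form. We put $S_0(q,c):=\int_0^q\eta(\cdot,c)$. In the chart around $m$, the
map $c\mapsto(\eta(0,c),z(c))$ is a bi-Lipschitz change of variables. Using it, we may assume that $c=(b,z)$ with
$b\in\R^r$. In each chart we then have
\begin{equation}\label{eq:sep}
  |b-b'|/C\le|\eta(q,b,z)-\eta(q,b',z)|\le C|b-b'| .
\end{equation}

\step1 $L$ is a torus.

This is clear for $r=1$, so let $r\ge2$. For $v\in S^{r-1}$ and $\eps>0$ consider the function
$$
  u_v(q):=\big(S_0(q,b+\eps v,z)-S_0(q,b,z)\big)/\eps .
$$
Its gradient is Lipschitz in $q$, continuous in $v$, and of norm between $1/C$ and $C$, by (\ref{eq:sep}). Apply
Rademacher's theorem to $S_0(q,\cdot)$ for a countable dense set of $q$. Since the $u_v$ are equi-Lipschitz, we find for
almost every $c$ that $u_v(q)\to v\cdot\p_bS_0(q,c)$ as $\eps\to0$, uniformly in $q$ and $v$. By (\ref{eq:dTheta}), both
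$\p_bS_0$ and $(\Theta_1,\dots,\Theta_r)$ have $q$-derivative $\p_b\eta$. So $\p_bS_0(\cdot,c)-\Theta_c$ is constant for
almost every $c$. Fix a value of $c$ which has these properties in all charts, and for which $\Theta_c$ is BLD.

Let $q_0$ be a point of a chart. Choose $\tau>0$ so small that $q_0$ is the only preimage of $\Theta_c(q_0)$ within
distance $C\tau$ of $q_0$. Let $e_t(v)$ be the image of $q_0$ under the gradient flow of $u_v$ at time $t\le\tau$. Then
\begin{equation}\label{eq:growth}
  u_v(e_t(v))-u_v(q_0)\ge t/C^2 .
\end{equation}
Hence the sphere $e_t$ avoids $q_0$ for $t>0$. Letting $t\to0$, we see that its winding number around $q_0$ is the
winding number of $v\mapsto\nabla u_v(q_0)$ around $0$. This is $\pm1$, because $b\mapsto\eta(q_0,b,z)$ is injective. On
the other hand, for small $\eps$, (\ref{eq:growth}) gives
$$
  v\cdot\big(\Theta_c(e_\tau(v))-\Theta_c(q_0)\big)>0\qquad\text{for all }v .
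$$
So $\Theta_c\circ e_\tau$ winds once around $\Theta_c(q_0)$, and the local degree of $\Theta_c$ at $q_0$ is $\pm1$.

Thus $\Theta_c:\tilde L_c\to\R^r$ is a local homeomorphism. It distorts lengths by a bounded factor and its source is
complete, so it is a covering, and hence a homeomorphism. It turns the deck transformations into translations.
Therefore $L$ is a torus.

\step2 $\sigma$ is injective near $0$.

Suppose that $z(c)=z(c')$ and $a(c)=a(c')$, where $c,c'$ are close to $0$ and $\eps:=|c-c'|>0$. Fix $C_1$ so large that,
in every chart, points of $L_c$ and $L_{c'}$ with the same coordinate $q$ are at distance at most $C_1\eps$; by
(\ref{eq:sep}) it can be taken independent of $c,c'$. For $y\in\tilde L_c$ and $y'\in\tilde L_{c'}$ at distance at most
$C_1\eps$, put
$$
  D(y,y'):=S(y')-S(y)-\int_{[y,y']}\lambda ,
$$
where $[y,y']$ is the short geodesic in the leaf. By (\ref{eq:periods}), $D$ is invariant under deck transformations,
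so it attains its maximum. In a chart, $\lambda-\sum p_i\diff q_i$ is exact on the leaf, and $p$ varies by $O(\eps)$
over distances $O(\eps)$. Therefore
$$
  D(y,y')=S_0(q,c')-S_0(q,c)+\text{const}+O(\eps^2),\qquad q:=q(y).
$$
Choose a chart which contains a ball of fixed radius around the maximum point. The gradient of
$S_0(\cdot,c')-S_0(\cdot,c)$ has norm at least $\eps/C$. Following it over a fixed distance, we reach a pair at which $D$
exceeds its maximum by at least $\eps/C'-O(\eps^2)$, for a constant $C'$. This is absurd for small $\eps$.

\step3 Regularity.

Let $\F$ be of class $C^k$, with $k\ge1$. Then so are the charts $(q,\F)$ and, by (\ref{eq:stokes}), the functions $S$
and $\sigma$. Being bi-Lipschitz, $\sigma$ is a $C^k$ change of variables. By (\ref{eq:Theta}), $\theta$ is of class
$C^{k-1}$. In particular, the set $K$ in the proof of proposition \ref{prp:torus} is the graph of $c\mapsto\theta_c$. So
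$(\theta,\sigma)$ is a continuous bijection between manifolds of the same dimension, hence a homeomorphism. For $k\ge2$,
(\ref{eq:weak}) holds pointwise and shows that it is a Poisson diffeomorphism.
\end{proof}

\subsection{Counterexamples}\label{par:examples}
The first example completes the proof of theorem \ref{thm:branched}. It uses coverings branched along symplectic
submanifolds, an idea due to Gromov \cite{Gr}. Invariant surfaces of higher genus are familiar from polygonal billiards
\cite{RB}, where the phase space is singular; here it is smooth.

\begin{example}\label{ex:branched}
Let $L\to\T^r$ be a connected finite covering, branched along a smooth closed oriented submanifold $K$ of codimension
two. For $k\in K$, let $J_k$ be the orthogonal projection of $\R^r$ onto the normal plane of $K$ at $k$, followed by the
rotation of this plane through a right angle. In $\T^r\times B\subset T^*\T^r$, with $B$ a small ball, consider
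$$
  \hat K:=\{(k+J_kp,\,p)\mid k\in K,\ p\in B\}.
$$
Along $p=0$, its tangent space is the symplectically orthogonal sum of $T_kK\oplus T_k^*K$ and of the plane of vectors
$(J_k\nu,\nu)$, with $\nu$ normal to $K$. On this plane the symplectic form is $2\,\nu\cdot J_k\nu'$. Hence $\hat K$ is
symplectic when $B$ is small. By isotopy extension, the pair $(\T^r\times B,\hat K)$ is diffeomorphic over $B$ to
$(\T^r,K)\times B$. So the given covering extends to a covering $\varpi:M\to\T^r\times B$, branched along $\hat K$.

After shrinking $B$, a neighborhood of $\hat K$ is symplectomorphic to a neighborhood of the zero section in a Hermitian
line bundle, with the form $\omega_{|\hat K}+\frac12\diff(\rho^2\alpha)$. Here $\rho$ is the norm and $\alpha$ is a
connection form on the circle bundle. Near a component of $\varpi^{-1}(\hat K)$, the map $\varpi$ comes from a covering of
circle bundles, of some degree $d$ on the circles, and $\varpi^*\alpha=d\cdot\alpha'$ for a connection form $\alpha'$.
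We give $M$ there the smooth structure of the associated line bundle, with norm $\rho':=\sqrt d\,\rho$. Then
$\varpi^*(\rho^2\alpha)=\rho'^2\alpha'$, so $\varpi^*\omega$ extends to a smooth symplectic form on $M$.

The map $\F:=p\circ\varpi$ is locally Lipschitz, and its fibers are homeomorphic to $L$. Its components commute outside
$\varpi^{-1}(\hat K)$, where $\varpi$ is a local symplectomorphism. Near a point of $\hat K$, choose smooth coordinates
$(w,x',p)$, with $w$ complex, such that $\hat K=\{w=0\}$. Then $(|w|e^{i\arg(w)/d},x',p)$ is a chart of $M$. It is
bi-Lipschitz, since this chart and the smooth structure of $M$ both define metrics equivalent to the length metric
pulled back by $\varpi$. So $\F$ is a Lipschitz submersion.

For $r=2$, a local model is $\F(w,v)=v-w^2/(\sqrt2\,|w|)$, where $w,v$ are complex and the symplectic form is
$\diff w_1\we\diff w_2-\diff v_1\we\diff v_2$.
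\end{example}

\begin{example}
This example is of the type considered by Arnaud and Zavidovique \cite{AZ}. On $T^*\T^1$, let $\F$ take the value $c$ on
the curve $p=c+\frac12|c|\cos2\pi q$. Theorem \ref{thm:main} applies. The area form is
$(1+\frac12\operatorname{sgn}(c)\cos2\pi q)\,\diff c\we\diff q$. So for almost every $c$, any angle coordinate equals
$$
  q+\frac{\operatorname{sgn}(c)}{4\pi}\sin2\pi q,
$$
up to a sign and a constant. No angle coordinate is continuous near $c=0$.
\end{example}

\begin{example}\label{ex:holder}
We adapt Katok's example, in the form given by Milnor \cite{Mi}. For $0<u<1$, let $c\mapsto P(u,c)$ be the distribution
function of a random number in $[0,1]$ whose binary digits are independent and equal to $0$ with probability $u$. Put
$u(q):=\frac12+\eps\sin2\pi q$. On $\T^1\times(0,1)$, let $\F$ take the value $c$ on the curve $p=P(u(q),c)$.

The function $P(u(q),\cdot)$ maps a dyadic interval of length $2^{-j}$ onto an interval of length between
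$(\frac12-\eps)^j$ and $(\frac12+\eps)^j$. For fixed $c$, $P(u,c)$ is a series whose $j$-th term is zero or a product of
$j$ factors $u$ or $1-u$. So the curves are analytic and uniformly Lipschitz, and $(q,\F)$ is a bi-H\"older chart, with
exponent as close to $1$ as we wish when $\eps$ is small.

Let $E$ be the set of points $(q,p)$ at which the digit $0$ has frequency $u(q)$ in $\F(q,p)$. By the law of large
numbers $E$ has full measure, and it meets each curve in at most two points. By Fubini's theorem, no
measure-preserving Borel bijection of a neighborhood of a curve onto $\T^1\times B^1$ can send the curves to the
horizontal circles.
\end{example}

\section{Action coordinates for continuous integrable systems}\label{sec:cont}

In this section $N$ is a closed connected smooth $r$-manifold, and $\alpha_a$ is the harmonic representative of a class
$a\in H^1(N,\R)$. We say that a closed Lagrangian $\Lambda\subset T^*N$ \emph{has class $a$} if its translate
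$\Lambda-\alpha_a$ is exact.

We use two results on a closed connected exact Lagrangian $\Lambda$ in the cotangent bundle of a closed connected
manifold $Q$. In the first, $\MS$ denotes the microsupport of \cite{KS}.
\begin{itemize}
\item[(A)] (Guillermou \cite{Gu}.) For every field $\kk$ there are a complex of sheaves
  $G\in{\rm D}^b(\kk_{Q\times\R})$ and a constant $C>0$ such that $G=0$ for $t<-C$, $G\simeq\kk$ for $t>C$, and every
  non-zero covector $(x,t;\xi,\tau)\in\MS(G)$ satisfies $\tau>0$ and $(x,\xi/\tau)\in\Lambda$.
\item[(B)] (Graph selectors \cite{AOO,Gu}.) There is a Lipschitz function $u$ on $Q$ such that $\diff_xu\in\Lambda$ for
  almost every $x$.
\end{itemize}

\subsection{The periods of a topological Lagrangian}
Let $(W,\diff\lambda)$ be exact symplectic and let $L$ be a closed connected topological $r$-manifold. We call a map
$j:L\to W$ \emph{admissible} if it is a homeomorphism onto a smooth Lagrangian submanifold. It then defines a class
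$a(j):=j^*[\lambda_{|j(L)}]\in H^1(L,\R)$. The next lemma is a form of the $C^0$-rigidity of the Liouville class, for
which see \cite{MO}.

\begin{lemma}\label{lem:class}
Let $\iota:L\to W$ be a homeomorphism onto a topological Lagrangian. Then $\iota$ is a uniform limit of admissible maps
$j$, and $a(j)$ has a limit $a(\iota)$ as $j\to\iota$. The class $a(\iota)$ depends continuously on $\iota$.
\end{lemma}

\begin{proof}
In the notation of definition \ref{def:top}, identify $L$ with $N$ by $\phi^{-1}\circ\iota$. The restrictions of the
$\phi_k$ to $N$ are admissible and tend to $\iota$. Let $\eps>0$. By degree theory, for large $k$ the set
$\phi_k(\{|p|<\eps\})$ contains $\iota(L)$, and $\phi_k^{-1}\circ\iota$ is close to the zero section, hence homotopic to
it. Fix such a $k$.

For admissible $j$ close enough to $\iota$, the Lagrangian $\phi_k^{-1}(j(L))$ lies in $\{|p|<\eps\}$ and projects to $N$
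by a homotopy equivalence. So it has a class $b_j$. By (B), $b_j$ is represented by a bounded closed form of norm at most
$\eps$. Hence $|\langle b_j,\gamma\rangle|\le\eps\,{\rm length}(\gamma)$ for every loop $\gamma$. The form
$\phi_k^*\lambda-\sum p_i\diff q_i$ is closed, so $a(j)-b_j$ does not depend on $j$. Thus $a(j)$ has oscillation $O(\eps)$
on a neighborhood of $\iota$. This gives the limit and its continuity.
\end{proof}

\subsection{Disjoint Lagrangians in a cotangent bundle}
Let $X\to N$ be the maximal free abelian covering. We denote by $h_a$ the primitive of $\alpha_a$ on $X$ which vanishes
at a fixed base point, and also its lift to any covering of $X$. It is linear in $a$.

\begin{defn}\label{def:Sigma}
Say that a class $a$ is \emph{regular} if there is $\delta>0$ with the following property. For every connected covering
$\bar X\to X$, every field $\kk$, and every function $g$ on $\bar X$ such that $g-h_a$ is $\delta$-Lipschitz, there is
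$T>0$ such that the map
\begin{equation}\label{eq:zero}
  H^*(\bar X,\{g>t\};\kk)\longrightarrow H^*(\bar X,\{g>t+T\};\kk)
\end{equation}
is zero for all $t$. We denote by $\Sigma(N)$ the set of classes $a$ such that $a$ and $-a$ are regular.
\end{defn}

This is a variant of the invariants of Bieri and Renz \cite{BR}. The set $\Sigma(N)$ is open, is invariant under
multiplication by non-zero scalars, and does not contain $0$. Damian \cite{Da} used Floer theory to deduce the vanishing
of Novikov homology from the displacement of an exact Lagrangian. We need a similar statement for two unrelated
Lagrangians, and we prove it by the sheaf method of Tamarkin~\cite{Ta}.

\begin{prop}\label{prp:disjoint}
Let $\Lambda_0,\Lambda_1\subset T^*N$ be disjoint closed connected Lagrangians, with classes $a_0$ and $a_1$. Then
$a_1-a_0\in\Sigma(N)$.
\end{prop}

\begin{proof}
By symmetry it suffices to show that $a:=a_1-a_0$ is regular. Choose $\delta>0$ such that $|p_1-p_0|\ge5\delta$ whenever
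$p_0\in\Lambda_0$ and $p_1\in\Lambda_1$ lie in the same cotangent space. Apply (A) to the exact Lagrangian
$$
  (\Lambda_1-\alpha_{a_1})\times(\alpha_{a_0}-\Lambda_0)\subset T^*(N\times N).
$$
Restrict the resulting complex to the diagonal times $\R$, and lift it to a complex $G$ on $\bar X\times\R$. The
restriction is non-characteristic, because $\tau>0$. By \cite[Prop.~5.4.13]{KS}, the non-zero covectors in $\MS(G)$
satisfy
\begin{equation}\label{eq:SS}
  \tau>0,\qquad|\xi/\tau+\alpha_a|\ge5\delta .
\end{equation}
We still have $G=0$ for $t<-C$ and $G\simeq\kk$ for $t>C$. Since $\tau\ge0$ on $\MS(G)$, the microlocal cut-off lemma
\cite[Prop.~5.2.3 and 3.5.3]{KS} shows that the restriction
\begin{equation}\label{eq:cutoff}
  H^*(V\times\R;G)\longrightarrow H^*(V\times(C,C+1);G)=H^*(V;\kk)
\end{equation}
is an isomorphism for every open set $V\subset\bar X$.

Let $g$ be as in definition \ref{def:Sigma}. A bounded change of $g$ only affects $T$, so we may assume that $g$ is smooth
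and $|\diff g-\alpha_a|\le2\delta$. Choose a smooth proper function $u\ge0$ on $\bar X$ with $|\diff u|\le2\delta$. Choose
also a smooth unbounded function $\chi$ on $\R$, zero on $(-\infty,0]$, with $0<\chi'\le1$ on $(0,\infty)$. For fixed $t_0$
consider the increasing family of open sets
$$
  O_\mu:=\{(x,t)\mid t-g(x)+t_0-\chi(\mu-u(x))<0\},\qquad\mu\in\R .
$$
Their union is $\bar X\times\R$, and any two of them differ by a relatively compact set. The differential $(\xi,\tau)$ of
the defining function has $\tau=1$ and $|\xi+\alpha_a|\le4\delta$. By (\ref{eq:SS}), it avoids $\MS(G)$. The
non-characteristic deformation lemma \cite[Prop.~2.7.2]{KS} therefore gives
\begin{equation}\label{eq:vanish}
  H^*(\bar X\times\R,O_0;G)=0 .
\end{equation}
Finally, writing $V_t:=\{g>t\}$, we have
$$
  V_{t_0+C+1}\times(C,C+1)\ \subset\ O_0\ \subset\ (V_{t_0-C}\times\R)\cup\{t<-C\}.
$$
By (\ref{eq:cutoff}), the map $H^*(\bar X,V_{t_0-C};\kk)\to H^*(\bar X,V_{t_0+C+1};\kk)$ factors through the group
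(\ref{eq:vanish}). So it is zero.
\end{proof}

\subsection{The existence of action coordinates}
For a space with a free involution, we denote by $w$ the class of the corresponding double covering, in the first
cohomology group modulo $2$ of the quotient. It is natural under equivariant maps. We prove in the appendix that $N$ is
a torus if $w^{r-1}\ne0$ for the involution $a\mapsto-a$ of $\Sigma(N)$. Granting this, we prove theorem
\ref{thm:continuous}.

\begin{proof}
The class of the symplectic form vanishes on a topological Lagrangian, because the latter is homotopic to a smooth
Lagrangian. So proposition \ref{prp:product} applies. The decomposition $U\simeq L\times B$ gives a continuous family of
embeddings $\iota_c:L\to W$, with $L_c=\iota_c(L)\times\{z(c)\}$. By lemma \ref{lem:class}, $a(c):=a(\iota_c)$ is
continuous.

As in the proof of that lemma, one of the embeddings $\phi_k$ of the central fiber identifies a neighborhood of
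$\iota_0(L)$ with an open subset of some $T^*N$. For small $c$, the map $\iota_c$ takes values in this subset and is
homotopic to a homeomorphism $L\to N$. We may replace $\lambda$ by the canonical form of $T^*N$, as this only adds a
constant to $a$. We claim that
\begin{equation}\label{eq:differences}
  a(c)-a(c')\in\Sigma(N)\qquad\text{whenever }c\ne c'\text{ and }z(c)=z(c').
\end{equation}
Indeed, $\iota_c(L)$ and $\iota_{c'}(L)$ are then disjoint. Approximate them by images of admissible maps, and translate
these by small harmonic forms so that their classes are exactly $a(c)$ and $a(c')$. If the approximations are close
enough they are still disjoint, and proposition \ref{prp:disjoint} applies.

Let $(x,c)$ be a topological chart at $m$, with $c=\F$. Parametrize a small sphere around $m$ in its symplectic leaf by
$v\in S^{2r-1}$. This sphere is covered by the two symmetric open sets
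$$
  O:=\{v\mid c(v)\ne c(-v)\},\qquad O':=\{v\mid x(v)\ne x(-v)\}.
$$
The odd map $v\mapsto x(v)-x(-v)$ sends $O'$ to $\R^r\setminus\{0\}$, so $w^r=0$ for $O'$. By (\ref{eq:differences}), the
odd map $v\mapsto a(c(v))-a(c(-v))$ sends $O$ to $\Sigma(N)$. If $w^{r-1}$ vanished for $\Sigma(N)$, it would vanish for
$O$, and the product $w^{2r-1}$ would vanish on the projective space of dimension $2r-1$. This is false. By theorem
\ref{thm:tori}, $L$ is homeomorphic to $\T^r$.

Now $\sigma:=(a,z)$ is a continuous map $B\to\R^r\times\R^\ell=\R^s$. It is injective by (\ref{eq:differences}), since
$0\notin\Sigma(N)$. By invariance of domain it is a homeomorphism onto an open set. We take for $\theta$ the projection
$U\to L\simeq\T^r$, and we shrink $U$ so that $\sigma(U)$ is a ball.
\end{proof}

The results of the two sections combine as follows. Condition (i) is not assumed.

\begin{cor}\label{cor:smooth}
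Suppose, under the assumptions of theorem \ref{thm:branched}, that each invariant manifold near $\FF_m$ is a smooth
submanifold. Then conclusions {\rm(1)--(4)} of theorem \ref{thm:main} hold around $\FF_m$.
\end{cor}

\begin{proof}
The $L_c$ are smooth Lagrangians in their leaves, so the two definitions of $a(c)$ agree. By theorem
\ref{thm:continuous}, $L$ is a torus and $\sigma$ is injective near $0$. Apply proposition \ref{prp:torus}.
\end{proof}

\section{Appendix: a characterization of tori}

\begin{thm}\label{thm:tori}
Let $N$ be a closed connected smooth $r$-manifold. If $w^{r-1}\ne0$ in $H^{r-1}(\Sigma(N)/{\pm1};\Z/2)$, then $N$ is
homeomorphic to $\T^r$.
\end{thm}

We first turn definition \ref{def:Sigma} into a statement about families. Let $S\subset\Sigma(N)$ be a compact symmetric
polyhedron, or a round sphere centered at $0$. Let $(O_i)$ be a finite open covering of $S$, indexed so that
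$O_{-i}=-O_i$. Put $g_i:=\inf_{a\in O_i}h_a$ and define
\begin{align*}
  E_t&:=\bigcup_i\,\{g_i>t\}\times O_i\ \subset\ \bar X\times S,\\
  E'_t&:=\bigcup_i\,\{g_i>t\}\times\{g_{-i}>t\}\times O_i\ \subset\ X^2\times S .
\end{align*}
Direct limits below are taken as $t\to+\infty$.

\begin{lemma}\label{lem:family}
If the covering is fine enough, then for every field of coefficients
$$
  \varinjlim H^*(\bar X\times S,E_t)=0,\qquad\varinjlim H^*(X^2\times S,E'_t)=0 .
$$
\end{lemma}

\begin{proof}
Each $a_0\in S$ has a neighborhood on which $h_a-h_{a_0}$ is $\delta$-Lipschitz, where $\delta$ works in definition
\ref{def:Sigma} for both $a_0$ and $-a_0$. Take the covering so fine that any of its members $O_i$, $i\in I$, which have a
common point lie together in one such neighborhood. Then (\ref{eq:zero}) vanishes for $g=\min_{i\in I}g_i$, and likewise
for $g'=\min_{i\in I}g_{-i}$.

By the Mayer-Vietoris sequence and the exactness of direct limits, it suffices to prove the vanishing for the products
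of $\bigcap_{i\in I}O_i$ with the pairs
$$
  (\bar X,\{g>t\})\qquad\text{and}\qquad(X^2,\{g>t\}\times\{g'>t\}).
$$
Over a field, a map of pairs is zero in cohomology if and only if it is zero in homology. The first case thus follows
from the K\"unneth formula in homology. The second follows in the same way, using the exact sequence of the triple whose
middle term is $\{g>t\}\times X$.
\end{proof}

We turn to the proof of theorem \ref{thm:tori}. Its second step is close to an argument of Dwyer and Fried \cite{DF}.

\begin{proof}
The hypothesis provides a compact symmetric polyhedron $S\subset\Sigma(N)$ for which $w^{r-1}\ne0$. Let $\hat S$ be the
cone on $S$.

\step1 The first Betti number of $N$ is $r$.

In this step the coefficients are $\Z/2$. The group $\Z/2$ acts on $X^2\times\hat S$ by $(x,y,a)\mapsto(y,x,-a)$, and this
action preserves $E'_t$. We write $H_{\rm eq}$ for equivariant cohomology. By the Gysin sequence and induction on the
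degree, lemma \ref{lem:family} holds equivariantly. Hence
\begin{equation}\label{eq:iso}
  H^*(X^2\times\hat S,X^2\times S)\simeq\varinjlim H^*(X^2\times\hat S,E'_t),
\end{equation}
both in ordinary and in equivariant cohomology.

For $t\ge0$ and $(x,y,a)\in E'_t$ we have $h_a(x)>0>h_a(y)$. So the projection of $E'_t$ to $X^2$ avoids the diagonal
$\Delta$. Pulling back the equivariant Thom class in $H^r_{\rm eq}(X^2,X^2\setminus\Delta)$ and using (\ref{eq:iso}), we
obtain a class
$$
  \tilde u\in H^r_{\rm eq}(X^2\times\hat S,X^2\times S).
$$
Let $\tilde e\in H^r_{\rm eq}(\hat S,S)$ be its restriction to a point of $\Delta$, and let $u$ and $e$ be the underlying
ordinary classes. The normal space of $\Delta$ is a sum of $r$ sign representations, so $\tilde e$ maps to $w^r$ in
$H^*_{\rm eq}(\hat S)=(\Z/2)[w]$.

We claim that $e\ne0$. Otherwise the Gysin sequence gives $\tilde e=w\,e'$ with $e'\in H^{r-1}_{\rm eq}(\hat S,S)$. Then
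$e'$ maps to $w^{r-1}$, which therefore restricts to zero in $H^*_{\rm eq}(S)=H^*(S/{\pm1})$. This contradicts the choice
of $S$.

Now let $\beta\in H^j(X)$ with $j>0$, and put $\zeta:=\beta\times1-1\times\beta$. Since $\zeta$ vanishes on $\Delta$, it
annihilates the Thom class, so that $\zeta u=0$ in $H^*(X^2)\otimes H^*(\hat S,S)$. The component of $\zeta u$ in
$H^j(X^2)\otimes H^r(\hat S,S)$ is $\zeta\otimes e$. Hence $\zeta=0$, and so $\beta=0$.

Thus $X$ is acyclic modulo $2$. Its deck group is $\Z^b$, where $b$ is the first Betti number of $N$, so $N$ has the
cohomology of $\T^b$ modulo $2$. Comparing top degrees gives $b=r$.

\step2 $X$ is contractible.

Every line through $0$ in $H^1(N,\R)\simeq\R^r$ meets $S$. Otherwise the projection along that line would be an odd map
$S\to\R^{r-1}\setminus\{0\}$, and $w^{r-1}$ would vanish. So $\Sigma(N)$ contains all non-zero classes. We now take for
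$S$ the unit sphere, so that $\hat S$ is the unit ball.

Let $\bar X\to X$ be a connected covering and let $\kk$ be any field. Write $h_a=a\cdot h$, with $h:\bar X\to\R^r$. For
$t\ge0$, the set $E_t$ is contained in
$$
  E:=\{(x,a)\in\bar X\times S\mid a\cdot h(x)>0\}.
$$
By lemma \ref{lem:family}, the composition
$$
  H^j(\bar X)\simeq H^{j+r}(\bar X\times\hat S,\bar X\times S)\to H^{j+r}(\bar X\times\hat S,E)
  \to\varinjlim H^{j+r}(\bar X\times\hat S,E_t)
$$
is an isomorphism. The set $E$ is a bundle of open hemispheres over $\{h\ne0\}$. So
$H^{j+r}(\bar X\times\hat S,E)\simeq H^{j+r}(\bar X,\{h\ne0\})$, which vanishes for $j>0$ because $\dim\bar X=r$.

Thus every connected covering of $X$ is acyclic over every field. A non-trivial cyclic subgroup of $\pi_1(X)$ would
define a covering with $H^1\ne0$ over some field. Hence $X$ is simply connected and acyclic, so it is contractible.

\step3 Conclusion.

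We have shown that $N$ is aspherical, with fundamental group $\Z^r$, so it is homotopy equivalent to $\T^r$. A closed
manifold which is homotopy equivalent to a torus is homeomorphic to it. This is classical for $r\le2$. It follows from
Perelman's geometrization theorem for $r=3$, from \cite[\S11.5]{FQ} for $r=4$, and from \cite{HW,KiS} for $r\ge5$.
\end{proof}

\end{document}
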